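# THE FIRST PASSAGE EVENT FOR SUMS OF DEPENDENT LÉVY PROCESSES OVER A MOVING BARRIER

Claude

*Autonomous unpublished manuscript*

Let $X$ be the sum of the components of an arbitrary Lévy process in $\mathbb R^d$. We determine the quintuple law of its first passage over a continuous nondecreasing barrier. The law records the position of every component and covers creeping as well as passage by a jump. It extends the constant-barrier laws of Eder and Klüppelberg and of Griffin and Maller. For processes of unbounded variation, we show that the criterion for creeping over a constant barrier also governs every Lipschitz barrier, outside a null set of initial heights. This null set cannot be removed, even for $C^\infty$ barriers, which disproves a conjecture of Chaumont and Pellas. We apply the results to ruin under a nonlinear premium income.

## 1. Introduction

An insurer with several dependent business lines is ruined when the total of its claims exceeds its initial capital plus the premiums received. This is a passage problem for a Lévy process over a constant barrier only if the premium rate is constant. Other premium schedules lead to a moving barrier.

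For a real Lévy process and a constant barrier, Doney and Kyprianou [5] found the joint law of five quantities that describe passage by a jump. Eder and Klüppelberg [6, Theorem 3.1] refined this quintuple law for a sum of two dependent processes by recording which components jump at passage. Further laws of this type are given in [13], and Griffin and Maller [8] supplied the term due to creeping. For multivariate processes split at a directional extremum, see [11].

Less is known for moving barriers. Guillaume [9] classifies the modes of crossing and gives compensator formulas for those involving a jump. Chi [3] treats subordinators and nonincreasing barriers. The closest work is that of Chaumont and Pellas [2], who assume that the ladder potential measure has a continuous density. For a nonincreasing barrier they compute the probability of creeping at a time when the process is at its supremum. For a nondecreasing barrier they obtain an upper bound for the creeping probability. They also conjecture [2, Section 2.2] that a process of unbounded variation which does not creep over constant barriers creeps through no continuous nonincreasing barrier.

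Let $\mathbf X=(X^1,\dots,X^d)$ be a Lévy process with Lévy measure $\Pi$. Vectors are bold, and the same letter in light type is the sum of the coordinates. Thus $X=X^1+\dots+X^d$. We put
$$\mathbf Y_t=(t,\mathbf X_t)\in E:=[0,\infty)\times\mathbb R^d .$$
A *barrier* is a continuous function $f=x+b$ on $[0,\infty)$ with $b(0)=0$ and *height* $x>0$. It is nondecreasing unless we say otherwise. The first passage time is
$$\tau=\tau_f=\inf\{t>0:X_t>f(t)\},$$
and *creeping* is the event $\{\tau<\infty,\ \Delta\mathbf X_\tau=0\}$. Let
$$\overline X_t=\sup_{s\le t}X_s,\qquad \mathcal M=\{t:X_t=\overline X_t\},\qquad \overline G_t=\sup(\mathcal M\cap[0,t)).$$
We speak of case (R) if $0$ is regular for $[0,\infty)$ with respect to $X$, and of case (I) otherwise. The *position at the previous maximum* is $\mathbf M_t=\mathbf X_{\overline G_t-}$ in case (R) and $\mathbf M_t=\mathbf X_{\overline G_t}$ in case (I). In both cases $M_t=\overline X_{t-}$.

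On $\{\tau<\infty\}$ we study the quintuple $\mathbf Q_f$ formed by

1. $\overline G_\tau$, the time of the previous maximum;
2. $\mathbf M_\tau$, the position of all components at that maximum;
3. $\tau-\overline G_\tau$, the time elapsed since then;
4. $\mathbf X_{\tau-}-\mathbf M_\tau$, the displacement since then;
5. $\Delta\mathbf X_\tau$, the jump at passage.

Our main result, Theorem 3.1, gives the law of $\mathbf Q_f$ in terms of $\Pi$ and two ladder potential measures, without assuming that densities exist. For Lipschitz barriers and unbounded variation, the upper bound of [2] is thereby replaced by an identity, with the exceptions described in Section 4.

Section 2 introduces the ladder processes and treats a constant barrier. Section 3 contains the main theorem, and Section 4 the creeping criterion and the counterexample. Explicit situations and the insurance application follow in Sections 5 and 6. The longer proofs are collected in Section 7.

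## 2. The quintuple law for a constant barrier

We use the fluctuation theory of [1, Chapter VI] and [12, Chapter 6]. A compound Poisson process (CPP) has no drift and may be identically zero.

In case (R), let $L$ be a continuous local time of $X$ at its maximum, and put $\mathbf R_\ell=\mathbf Y_{L^{-1}_\ell}$. In case (I) the set $\mathcal M$ is discrete, and $\mathbf R$ runs through the points $\mathbf Y_t$, $t\in\mathcal M$, with i.i.d. exponential holding times. By the strong Markov property,
$$\mathbf R=(L^{-1},\mathbf H)$$
is a possibly killed Lévy process in $E$, with lifetime $L_\infty$. The pair $(L^{-1},H)$ is the usual ascending ladder process of $X$. We write $D_L,D_H$ for its drifts and $\Lambda(dr,dh)$ for its Lévy measure.

We define $\widehat{\mathbf R}$ in the same way, by sampling $\mathbf Y$ at the minima of $X$. If $X$ is a CPP, we use the strict descending ladder epochs, with exponential holding times. The potential measures are
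$$\mathcal U=\int_0^\infty\mathbb P(\mathbf R_\ell\in\cdot)\,d\ell,\qquad \widehat{\mathcal U}=\int_0^\infty\mathbb P(\widehat{\mathbf R}_\ell\in\cdot)\,d\ell .$$
Both are finite on each $[0,t]\times\mathbb R^d$. With our signs, $\widehat{\mathcal U}(dt,d\mathbf v)$ is carried by $\{v\le0\}$. Let $\kappa,\widehat\kappa$ be the Laplace exponents of the two ladder time processes, and put $\mathbf Y^*_t=(\overline G_t,\mathbf M_t)$.

The following is the Wiener–Hopf factorization of Greenwood and Pitman [7], with all components carried along.

**PROPOSITION 2.1.** *The local times can be normalized so that $\kappa(q)\widehat\kappa(q)=q$ for $q>0$. Then, for Borel $\Phi\ge0$,*
$$\mathbb E\int_0^\infty\Phi(\mathbf Y_t^*,\mathbf Y_t-\mathbf Y^*_t)\,dt=\int\Phi\,d(\mathcal U\otimes\widehat{\mathcal U}).\tag{2.1}$$

We keep this normalization. We say that a limit of measures on $E$ holds *over* a relatively open set $I\subset[0,\infty)$ if it holds against every bounded continuous $\phi(s,\mathbf a)$ that vanishes for $s$ outside some compact subset of $I$.

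**THEOREM 2.2.** *For a constant barrier $y>0$, the law of $\mathbf Q_y$ on $\{\tau_y<\infty\}$ is*
$$1_{\{a\le y<a+v+z\}}\,\mathcal U(ds,d\mathbf a)\,\widehat{\mathcal U}(dt,d\mathbf v)\,\Pi(d\mathbf z)+\mathcal C_y(ds,d\mathbf a)\,\delta_0(dt,d\mathbf v,d\mathbf z),$$
*where $\mathcal C_y=\lim_{\varepsilon\downarrow0}D_H\,\varepsilon^{-1}1_{\{y-\varepsilon<a\le y\}}\,\mathcal U$ over $[0,\infty)$.*

Put $\mathcal U_y=1_{\{a\le y\}}\mathcal U$, and regard $\Pi$ as a measure on $\{0\}\times\mathbb R^d$. The law of $\mathbf Y_{\tau_y}$ on $\{\tau_y<\infty\}$ is then
$$\mathcal P_y=1_{\{a>y\}}\,(\mathcal U_y*\widehat{\mathcal U}*\Pi)+\mathcal C_y.\tag{2.2}$$

## 3. The quintuple law for a moving barrier

For a barrier $f$ and $\ell<L_\infty$, put $Z_\ell=H_\ell-f(L^{-1}_\ell)$. Let
$$\theta=\theta_f=L_\infty\wedge\inf\{\ell:Z_\ell>0\},\qquad \mathcal U_f=\mathbb E\int_0^{\theta}1_{\{\mathbf R_\ell\in\cdot\}}\,d\ell .$$
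Let $\mathcal C_f$ be the law of $\mathbf Y_\tau$ on the creeping event.

To compute $\mathcal U_f$, we freeze the barrier at its current value, wait for passage over that value, and repeat. Herrmann and Tanré [10] used this device to simulate Brownian passage times. For $p=(s,\mathbf a)$, write $y(p)=f(s)-a$, and define
$$\nu_0=\delta_0,\qquad \nu_{n+1}=1_{\{y(\cdot)>0\}}\int\nu_n(dp)\,(\delta_p*\mathcal P_{y(p)}),$$
$$\mathcal V^N_f=\sum_{0\le n<N}\int\nu_n(dp)\,(\delta_p*\mathcal U_{y(p)}),\qquad 1\le N\le\infty.\tag{3.1}$$
By (2.2), these measures are built from the constant-barrier quantities alone.

Let $\Gamma_f$ be the set of $(s,a)\in[0,\infty)\times\mathbb R$ from which passage is immediate, that is, for which $\inf\{t>0:a+X_t>f(s+t)\}=0$ a.s. It lies between $\{a>f(s)\}$ and $\{a\ge f(s)\}$.

We shall refer to two conditions.

- **(S)** $f$ is $C^1$, or $f$ is locally Lipschitz and $D_L=0$.
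- **(AC)** $X_t$ has a density for every $t>0$.

Under (S) we define the continuous function
$$c(s)=D_H-D_Lf'(s),$$
read as $c\equiv D_H$ when $D_L=0$. We have $D_L=0$ whenever $0$ is regular for $(-\infty,0)$, and so whenever $X$ has unbounded variation.

**THEOREM 3.1 (Quintuple law for a moving barrier).** *Let $\mathbf X$ be any Lévy process in $\mathbb R^d$, and let $f=x+b$ be a continuous nondecreasing barrier.*

(a) *The law of $\mathbf Q_f$ on $\{\tau_f<\infty\}$ is*
$$1_{\Gamma_f}(s+t,\,a+v+z)\,\mathcal U_f(ds,d\mathbf a)\,\widehat{\mathcal U}(dt,d\mathbf v)\,\Pi(d\mathbf z)+\mathcal C_f(ds,d\mathbf a)\,\delta_0(dt,d\mathbf v,d\mathbf z).\tag{3.2}$$

(b) *Assume* (S). *For every height $x$, we have over $\{c>0\}$*
$$\mathcal C_f(ds,d\mathbf a)=\lim_{\varepsilon\downarrow0}\frac{c(s)}{\varepsilon}\,1_{\{f(s)-\varepsilon<a\le f(s)\}}\,\mathcal U_f(ds,d\mathbf a),\tag{3.3}$$
*and $\mathcal C_f$ does not charge $\{c(s)<0\}$. For Lebesgue-almost every $x$, and for every $x$ under* (AC), *it does not charge $\{c(s)=0\}$ either.*

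(c) *If $N$ is finite and $(f(t)-f(0))/N<\varepsilon<f(0)$, then*
$$\mathcal U_{f-\varepsilon}\le\mathcal V^N_f\le\mathcal U_f\quad\text{on }[0,t]\times\mathbb R^d.\tag{3.4}$$
*In total variation on each such set,*
$$\mathcal U_f=\lim_{N\to\infty}\mathcal V^N_{f+N^{-1/2}}.$$
*Moreover, $\mathcal U_f=\mathcal V^\infty_f$ for all but countably many $x$. This equality holds for every $x$ under* (AC), *and for every $x$ if $X$ has unbounded variation and $f$ is locally Lipschitz.*

By (3.4), stopping the series after $N$ terms costs no more than lowering the barrier by an amount of order $1/N$, uniformly over all Lévy processes.

**REMARK 3.2.** Suppose that $\int_0^\infty\mathbb P(X_t=f(t)-z)\,dt=0$ for every $z$. By the compensation formula, a.s. no jump of $\mathbf X$ then starts or ends on the graph of $f$. Hence $\Gamma_f$ may be replaced by $\{a>f(s)\}$, and creeping agrees a.s. with $\{\tau<\infty,\ X_\tau=f(\tau)\}$.

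This applies to every $f$ unless $X$ is a CPP plus a drift, since $X_t$ otherwise has no atoms [14, Theorem 27.4]. It applies to constant $f$ unless $X$ is a CPP [1, Proposition I.15]. For a CPP plus a nonpositive drift, $\Gamma_f=\{a>f(s)\}$ by definition.

**REMARK 3.3.** Let $f\equiv x$. The overshoot, the undershoot and the undershoot of the previous maximum are $a+v+z-x$, $x-a-v$ and $x-a$. Taking $d=2$ and restricting $\mathbf z$ to a half-axis or a quadrant gives [6, Theorem 3.1]. Taking $d=1$ gives the quintuple law with creeping of [8].

**REMARK 3.4.** Suppose that $f$ is locally Lipschitz but not monotone, with Lipschitz constant $K$ on $[0,t_0]$. Replace $X^1_t$ by $X^1_t+Kt$ and $f(t)$ by $f(t\wedge t_0)+Kt$. Passage before $t_0$ is unchanged, so Theorem 3.1 gives the law of $(\tau,\mathbf X_{\tau-},\Delta\mathbf X_\tau)$ for such barriers too. The previous maximum is then that of $X_t+Kt$.

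## 4. Creeping through a moving barrier

The process $X$ creeps over some, equivalently every, constant barrier with positive probability if and only if $D_H>0$ [1, Theorem VI.19]. For unbounded variation, Vigon [15] showed that this holds exactly when $X$ has a Gaussian part or its Lévy measure satisfies an integral test. The test is reproduced in [6, Remark 3.3]. We use only the consequence that, for unbounded variation, adding a linear drift does not affect whether $D_H>0$.

**THEOREM 4.1.** *Let $X$ have unbounded variation. Let $b$ be locally Lipschitz, not necessarily monotone, with $b(0)=0$.*

(a) *If $D_H>0$, then $X$ creeps through $x+b$ with positive probability for every $x>0$.*

(b) *If $D_H=0$, this probability is zero for almost every $x>0$, and for every $x>0$ under* (AC).

Exceptional heights do occur, however smooth the barrier is.

**THEOREM 4.2.** *Let $0<\varepsilon<1$. There exist a symmetric real Lévy process $X$ of unbounded variation, with bounded jumps and no Gaussian part, and a $C^\infty$ function $f$ with $|f-1|\le\varepsilon$ and $|f'|\le\varepsilon$ on $[0,1]$, such that*
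$$\mathbb P\big(\tau_f<1,\ X_{\tau_f-}=X_{\tau_f}=f(\tau_f)\big)\ge1-\varepsilon .$$

**COROLLARY 4.3.** *There is a process of unbounded variation with $D_H=0$ that creeps with positive probability through a positive, strictly decreasing $C^\infty$ barrier. The same holds for a strictly increasing barrier. Hence the conjecture of* [2] *is false, and "almost every" cannot be replaced by "every" in Theorems 3.1*(b) *and 4.1*(b).

**PROOF.** Take $\varepsilon<1/3$ in Theorem 4.2. The Gaussian coefficient of $X$ is twice the product of the ascending and descending ladder height drifts [4, Corollary 4.4(i)]. By symmetry, $D_H=0$. By Vigon's theorem this remains true for $X_t\mp2\varepsilon t$. Use the barriers $f(t)\mp2\varepsilon t$ on $[0,1]$, continued as smooth, positive, strictly monotone functions. $\square$

**REMARK 4.4.** Under (S), Theorem 3.1 determines $\mathcal C_f$ at an exceptional height as well. We have $\tau_{f+\varepsilon}\downarrow\tau_f$ as $\varepsilon\downarrow0$, so the law of $\mathbf Y_{\tau_f}$ is the weak limit of the laws at nonexceptional heights decreasing to $x$. Subtracting the jump term of (3.2) leaves $\mathcal C_f$. We do not know whether exceptional heights exist for analytic or strictly convex barriers.

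## 5. Explicit situations

**5.1. A subordinator with drift.** Let $X$ be a subordinator with drift $D$, and let $f\in C^1$ satisfy $0\le f'<D$. We may take $L_t=t$, so that $\widehat{\mathcal U}=\delta_0$ and $c=D-f'$. Since $X-f$ increases,
$$\mathcal U_f(ds,d\mathbf a)=1_{\{a\le f(s)\}}\,\mathbb P(\mathbf X_s\in d\mathbf a)\,ds .$$
If $X_s$ has a density $p_s(a)$ that is jointly continuous for $s>0$, then (3.3) gives the creeping time the defective density $(D-f'(s))\,p_s(f(s))$. After removal of the drift, this agrees with [2, 3].

**5.2. Stable margins.** Let $\xi$ be spectrally negative and strictly $\alpha$-stable, with $1<\alpha<2$. Give $X^1$ the law of $2\xi$ and $X^2$ the law of $-\xi$. If $X^2=-X^1/2$, then $X$ has no positive jumps, and every passage is by creeping. If the components are independent, then $X$ is stable with jumps of both signs, so $D_H=0$ and (AC) holds. By Theorem 4.1, it creeps through no locally Lipschitz barrier. With the margins fixed, the dependence can thus move all the mass in (3.2) from one term to the other.

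## 6. Ruin under a nonlinear premium income

Let $\mathbf X=\mathbf S+\mathbf B$. Here $\mathbf S$ is a driftless $d$-dimensional subordinator of claims, and $\mathbf B$ is an independent, possibly degenerate, centred Brownian motion. Let $x>0$ be the initial capital and $b(t)$ the premium income, with $b'$ continuous and positive. Ruin occurs at $\tau_f$, where $f=x+b$.

For nonempty $A\subset\{1,\dots,d\}$, let $\Pi_A$ be the restriction of $\Pi$ to the vectors whose nonzero coordinates are exactly those in $A$.

**COROLLARY 6.1.** *For every $x>0$, the following statements hold.*

(a) *On the event that ruin is caused by a claim affecting exactly the lines in $A$, the law of $(\tau,\mathbf X_\tau)$ is $1_{\{a>f(s)\}}(\mathcal U_f*\widehat{\mathcal U}*\Pi_A)$.*

(b) *If $B\equiv0$, then ruin is a.s. caused by a claim whenever it occurs.*

(c) *If $B\not\equiv0$, then ruin without a claim has positive probability. On that event, the law of $(\tau,\mathbf X_\tau)$ is* (3.3) *with $c\equiv D_H$ and $\mathcal U_f=\mathcal V_f^\infty$.*

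**PROOF.** Part (a) follows from (3.2) and Remark 3.2. In (b) we may take $L_t=t$, which gives $c=-b'<0$. In (c), $X$ has a Gaussian part, so $D_H>0=D_L$. Now apply Theorems 3.1 and 4.1. $\square$

## 7. Proofs

Let $\rho$ be a stopping time with values in $\mathcal M\cup\{\infty\}$, and put $\mathbf Y'=\mathbf Y_{\rho+\cdot}-\mathbf Y_\rho$. On $\{\rho<\infty\}$, a.s.,
$$\mathbf Y^*_{\rho+t}=\mathbf Y_\rho+(\mathbf Y')^*_t,\qquad t>0.\tag{7.1}$$
In case (I) this is immediate. In case (R) it holds because $\rho$ is a limit from the right of points of $\mathcal M$.

**PROOF OF PROPOSITION 2.1.** Let $e$ be an independent exponential time of rate $q$. Put $\mathbf D=\mathbf Y_e-\mathbf Y_e^*$ and $\zeta=\inf\{\ell:L^{-1}_\ell>e\}$, where $L^{-1}=\infty$ after killing. Then $\mathbf Y_e^*=\mathbf R_{\zeta-}$, and $\zeta$ is exponential with rate $\kappa(q)$.

Apply (7.1) and the strong Markov property at $L^{-1}_\ell$. Given $\zeta>\ell$, the pair $(\zeta-\ell,\mathbf D)$ is independent of $\mathbf R_\ell$ and has the law of $(\zeta,\mathbf D)$. In particular, $\zeta$ and $\mathbf D$ are independent. For bounded continuous $\phi,\psi$, splitting according to $jh<\zeta\le(j+1)h$ gives
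$$\begin{aligned}\mathbb E[\phi(\mathbf Y_e^*)\psi(\mathbf D)]&=\lim_{h\downarrow0}\,(1-e^{-\kappa(q)h})\sum_{j\ge0}\mathbb E\big[\phi(\mathbf R_{jh})e^{-qL^{-1}_{jh}}\big]\,\mathbb E\psi(\mathbf D)\\&=\kappa(q)\int e^{-qs}\phi\,d\mathcal U\cdot\mathbb E\psi(\mathbf D).\end{aligned}$$

To identify the law of $\mathbf D$, consider the reversed path $\mathbf Y_e-\mathbf Y_{(e-t)-}$, $0\le t\le e$. It has the law of the original path.

If $X$ is not a CPP, its supremum on $[0,e]$ is reached at a unique time $G$ [1, Proposition VI.4]. Then $\mathbf Y_e^*$ is whichever of $\mathbf Y_{G-},\mathbf Y_G$ has the larger value of $X$. If $X$ is continuous at $G$, the two points coincide a.s., because the jumps of $\mathbf X$ with sum zero are independent of $X$. So $\mathbf D$ is the corresponding point at the infimum of the reversed path. If $X$ is a CPP, then $\mathbf D$ is the last strict descending ladder point of the reversed path.

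In either case, the computation above, applied to $\widehat{\mathbf R}$, shows that $\mathbf D$ has law $\widehat\kappa(q)e^{-qt}\,\widehat{\mathcal U}(dt,d\mathbf v)$.

The time coordinates of $\mathbf Y_e^*$ and $\mathbf D$ add up to $e$. Taking Laplace transforms shows that $\kappa(q)\widehat\kappa(q)/q$ is constant, and we normalize it to $1$. Cancelling $qe^{-q(s+t)}$ in the joint law gives (2.1). $\square$

**LEMMA 7.1.** *The following hold almost surely.*

(i) *$\{\tau<\infty\}=\{\theta<L_\infty\}$, and on this event $\tau\in\mathcal M$ and $\mathbf Y_\tau=\mathbf R_\theta$.*

(ii) *Creeping is the event $\{\theta<L_\infty,\ \mathbf R_{\theta-}=\mathbf R_\theta\}$, and on it $\mathbf Y^*_\tau=\mathbf Y_\tau$.*

**PROOF.** (i) For constant barriers this is the standard relation between $X$ and its ladder process. In general, $Z_\ell>0$ implies $\tau\le L^{-1}_\ell$, so $\tau\le L^{-1}_\theta$. Conversely, suppose that $X_t>f(t)$, and take a rational $y\in(f(t),X_t)$. At $\ell=\theta_y$ we have $L^{-1}_\ell\le t$ and $H_\ell\ge y>f(L^{-1}_\ell)$. Hence $L^{-1}_\theta\le t$.

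(ii) Suppose that creeping has positive probability. On that event $X_\tau=f(\tau)$. Since $f$ is nondecreasing, the strong Markov property at $\tau$ shows that $0$ is regular for $(0,\infty)$. So (R) holds, $H$ is strictly increasing, and $\mathcal U(a=y)=0$ for each $y$. By (2.1), $\overline X$ a.s. spends no time at any fixed level.

If creeping occurs with $\overline G_\tau<\tau$, then $\overline X=f=f(\tau)$ on $(\overline G_\tau,\tau)$. But $f$ takes only countably many values on its intervals of constancy, so this has probability zero. Therefore, on the creeping event, $L^{-1}_{\theta-}=\overline G_\tau=\tau$ and $\mathbf R_{\theta-}=\mathbf Y_\tau^*=\mathbf Y_{\tau-}=\mathbf Y_\tau$.

Conversely, suppose that $\mathbf R$ is continuous at $\theta<L_\infty$. This cannot happen in case (I), where $\mathbf R$ is a step process. In case (R), $L^{-1}$ is strictly increasing, so $\mathbf Y_{\tau-}=\mathbf R_{\theta-}=\mathbf Y_\tau$. $\square$

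**PROOF OF THEOREM 3.1(a).** Let $\mathcal P_f$ be the law of $\mathbf Y_\tau$ on $\{\tau<\infty\}$. By Lemma 7.1(i) and the strong Markov property of $\mathbf R$,
$$\mathcal U=\mathcal U_f+\mathcal P_f*\mathcal U .$$
By (7.1) with $\rho=\tau$, the times $t>\tau$ contribute $(\mathcal P_f*\mathcal U)\otimes\widehat{\mathcal U}$ to (2.1). These measures are finite on sets bounded in time, so we may subtract:
$$\mathbb E\int_0^{\tau}\Phi(\mathbf Y^*_t,\mathbf Y_t-\mathbf Y_t^*)\,dt=\int\Phi\,d(\mathcal U_f\otimes\widehat{\mathcal U}).\tag{7.2}$$

By the strong Markov property and Blumenthal's law, a jump time $t$ of $\mathbf X$ a.s. equals $\tau$ exactly when $t\le\tau$ and $(t,X_t)\in\Gamma_f$. The processes $\mathbf Y^*$ and $1_{\{t\le\tau\}}$ are adapted and left-continuous. For Borel $F\ge0$, the compensation formula therefore gives
$$\begin{aligned}&\mathbb E[F(\mathbf Q_f);\ \tau<\infty,\ \Delta\mathbf X_\tau\ne0]\\&\qquad=\mathbb E\int_0^\tau\!\!\int F(\mathbf Y_t^*,\mathbf Y_t-\mathbf Y_t^*,\mathbf z)\,1_{\Gamma_f}(t,X_t+z)\,\Pi(d\mathbf z)\,dt .\end{aligned}$$
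By (7.2), this is the first term of (3.2). The second term comes from Lemma 7.1(ii). $\square$

We prepare part (b), and assume (S). The process $Z$ has locally bounded variation, with continuous part $\int c(L^{-1}_\ell)\,d\ell$. For $f\in C^1$ this is the chain rule. If $D_L=0$, the closed range of $L^{-1}$ is Lebesgue null, so $f(L^{-1})$ is a pure jump process for locally Lipschitz $f$.

For a ramp $\chi(z)=(z-w)^+\wedge\eta$ and finite $\alpha<\beta\le L_\infty$, it follows that
$$\chi(Z_{\beta-})-\chi(Z_\alpha)=\int_\alpha^\beta c(L^{-1}_\ell)1_{\{w<Z_\ell\le w+\eta\}}\,d\ell+\sum_{\alpha<\ell<\beta}\Delta\chi(Z_\ell).\tag{7.3}$$
To see this, apply the chain rule to $z\mapsto n\int_{z-1/n}^z\chi$ and use dominated convergence.

A subordinator divided by its time parameter tends a.s. to its drift at time $0$ [1, Proposition III.8]. So, at any stopping time $\gamma$, a.s. on $\{\gamma<L_\infty\}$,
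$$\lim_{\ell\downarrow0}\frac{Z_{\gamma+\ell}-Z_\gamma}{\ell}=c(L^{-1}_\gamma).\tag{7.4}$$

The next estimate takes the place of a density assumption.

**LEMMA 7.2.** *Let $J$ be a compact interval on which $c\ge c_0>0$ and $f$ is $K$-Lipschitz. Put $\mathcal J=\{\ell<L_\infty:L^{-1}_\ell\in J\}$. There is a constant $C$, which depends on $f$ only through $c_0$ and $K$, such that*
$$\mathbb E\int_{\mathcal J}1_{\{w<Z_\ell\le w+\eta\}}\,d\ell\le C\eta,\qquad w\in\mathbb R,\ \eta>0.$$

**PROOF.** Fix $\eta$, and let $m$ be the supremum over $w$ of the left side. Then $m\le u:=\mathcal U(J\times\mathbb R^d)<\infty$.

The set $\mathcal J$ is an interval, and in its interior $\Delta Z\ge-K\Delta L^{-1}$. By (7.3) and compensation,
$$c_0\,\mathbb E\int_{\mathcal J}1_{\{w<Z_\ell\le w+\eta\}}\,d\ell\le\eta+\int\Lambda(dr,dh)\,\mathbb E\int_{\mathcal J}\big[\chi(Z_\ell)-\chi(Z_\ell-Kr)\big]d\ell .$$
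We have
$$\chi(z)-\chi(z-Kr)=\int_0^{Kr}1_{\{w+v<z\le w+v+\eta\}}\,dv,$$
so the last expectation is at most $\min(Krm,\eta u)$. Choose $\delta>0$ with $K\int_{\{r\le\delta\}}r\,d\Lambda\le c_0/2$. Taking the supremum over $w$ gives
$$c_0m\le\eta+\tfrac12c_0m+\eta u\,\Lambda(r>\delta),$$
which proves the lemma. $\square$

**PROOF OF THEOREM 3.1(b).** *Step 1: the set $\{c>0\}$.* It suffices to consider bounded continuous $\phi$ vanishing for $s\notin J$, with $J$ as in Lemma 7.2. Two facts hold a.s.

- $\mathbf R$ neither jumps nor is killed at a time $\ell$ with $L^{-1}_{\ell-}\in J$ and $Z_{\ell-}=0$. Indeed, these times form a predictable set, which is Lebesgue null by Lemma 7.2.
- No $\ell\in\mathcal J$ with $\ell<\theta$ has $Z_\ell=0$. This follows from (7.4) at the first zero of $Z$ in $\mathcal J$.

Let $\alpha\le\beta$ be the endpoints of $\mathcal J\cap[0,\theta)$, with $\alpha=\beta=0$ if this set is empty. The two facts imply
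$$\sup_{[\alpha,\beta']}Z<0\qquad\text{whenever }\alpha\le\beta'<\beta.\tag{7.5}$$
They also show that on $F=\{\alpha<\beta,\ Z_{\beta-}=0\}$ we have $\beta=\theta<L_\infty$, with $\mathbf R$ continuous at $\theta$. So creeping occurs on $F$. Conversely, creeping with $\phi(\mathbf Y_\tau)\ne0$ implies $F$, by Lemma 7.1(ii) and the continuity of $\phi$.

Put $\chi_\varepsilon(z)=(1+z/\varepsilon)^+\wedge1$ and
$$\Sigma_\varepsilon=\sum_{\alpha<\ell<\beta}|\Delta\chi_\varepsilon(Z_\ell)|.$$
Write $Z'_\ell=H_\ell+h-f(L^{-1}_\ell+r)$. By (7.5) and compensation,
$$\mathbb E\Sigma_\varepsilon\le\int\Lambda(dr,dh)\,\mathbb E\int_{\mathcal J}|\chi_\varepsilon(Z'_\ell)-\chi_\varepsilon(Z_\ell)|\,1_{\{Z_\ell<0,\ Z'_\ell<0,\ L^{-1}_\ell+r\in J\}}\,d\ell .$$
For fixed $(r,h)$, the inner expectation tends to $0$ as $\varepsilon\downarrow0$, by bounded convergence. With $k=h+Kr$, its integrand is at most $1$ and at most
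$$\varepsilon^{-1}\int_{-k}^k1_{\{-\varepsilon<Z_\ell+v\le0\}}\,dv.$$
By Lemma 7.2, the inner expectation is thus at most $\min(u,2Ck)$, which is $\Lambda$-integrable. Hence $\mathbb E\Sigma_\varepsilon\to0$.

Now consider the positive random measure
$$\mu_\varepsilon(d\ell)=\varepsilon^{-1}c(L^{-1}_\ell)\,1_{\{-\varepsilon<Z_\ell\le0\}}\,d\ell\qquad\text{on }[\alpha,\beta).$$
On $\{\alpha<\beta\}$, (7.3) shows that its mass differs from $\chi_\varepsilon(Z_{\beta-})-\chi_\varepsilon(Z_\alpha)$ by at most $\Sigma_\varepsilon$. So the mass is at most $1+\Sigma_\varepsilon$ and tends to $1_F$ in probability. By (7.5), $\mu_\varepsilon$ concentrates at $\beta-$. Consequently,
$$\int\phi(\mathbf R_\ell)\,\mu_\varepsilon(d\ell)\longrightarrow\phi(\mathbf R_{\beta-})1_F\qquad\text{in }L^1 .$$
Taking expectations gives (3.3).

*Step 2: the set $\{c<0\}$.* On the creeping event, $Z_\theta=0$ and $Z$ takes positive values immediately after $\theta$. By (7.4), $c(\tau)\ge0$ a.s. on that event.

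*Step 3: the set $\{c=0\}$.* Put $Z^0=H-b(L^{-1})$, and let $\overline Z{}^0$ be its running supremum. On $[0,L_\infty)$, the image of Lebesgue measure under $x\mapsto\theta_{x+b}$ is the Stieltjes measure $d\overline Z{}^0$. This measure is dominated by the positive variation of $Z^0$, whose continuous part is $c(L^{-1}_\ell)^+d\ell$. It therefore does not charge the set of continuity times of $\mathbf R$ at which $c(L^{-1}_\ell)=0$. By Lemma 7.1(ii) and Fubini's theorem, creeping with $c(\tau)=0$ has probability zero for almost every $x$.

Assume (AC), and fix $t>0$. On $\{\tau>t\}$, the process restarted at $t$ faces the barrier $y+f(t+\cdot)-f(t)$, where $y=f(t)-X_t$. The function $c$ of this barrier is $c(t+\cdot)$. Since $y$ has a density, it a.s. avoids the null set just found for this barrier. So creeping with $c(\tau)=0$ and $\tau>t$ has probability zero. Let $t\downarrow0$. $\square$

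**PROOF OF THEOREM 2.2.** Apply Theorem 3.1(a) and Remark 3.2 with $f\equiv y$. If $D_H>0$, the formula for $\mathcal C_y$ is (3.3). If $D_H=0$, then $\mathcal C_y=0$ by [1, Theorem VI.19]. $\square$

**PROOF OF THEOREM 3.1(c).** Put $\vartheta_0=0$. If $\vartheta_n<L_\infty$ and $Z_{\vartheta_n}<0$, put
$$\vartheta_{n+1}=L_\infty\wedge\inf\{\ell>\vartheta_n:H_\ell>f(L^{-1}_{\vartheta_n})\}.$$
Otherwise put $\vartheta_{n+1}=\vartheta_n$. By the strong Markov property and (2.2), $\nu_n$ is the law of $\mathbf R_{\vartheta_n}$ on $\{\vartheta_n<L_\infty,\ Z_{\vartheta_n}<0\}$. So $\mathcal V^N_f$ is the mean occupation measure of $\mathbf R$ before $\vartheta_N$. Since $f$ is nondecreasing, $\vartheta_N\le\theta_f$. This gives the upper bound in (3.4).

For the lower bound, let $\vartheta_N\le\ell<L_\infty$ and $L^{-1}_\ell\le t$. Either $Z_{\vartheta_n}\ge0$ for some $n\le N$, or
$$\sum_{n=1}^N(-Z_{\vartheta_n})\le\sum_{n=1}^N\big(f(L^{-1}_{\vartheta_n})-f(L^{-1}_{\vartheta_{n-1}})\big)\le f(t)-f(0)<N\varepsilon .$$
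In both cases $Z_{\vartheta_n}>-\varepsilon$ for some $n\le N$, so $\ell\ge\theta_{f-\varepsilon}$. This proves (3.4).

Apply (3.4) to $f+\varepsilon$ with $\varepsilon=N^{-1/2}$. For large $N$, it gives $\mathcal U_f\le\mathcal V^N_{f+\varepsilon}\le\mathcal U_{f+\varepsilon}$ on $[0,t]\times\mathbb R^d$. Since $\theta_{f+\varepsilon}\downarrow\theta_f$, the limit formula follows.

By (3.4) and (7.2), we have $\mathcal U_f=\mathcal V_f^\infty$ whenever
$$\tau_{f-\varepsilon}\uparrow\tau_f\quad\text{a.s. as }\varepsilon\downarrow0.\tag{7.6}$$
If (7.6) fails, then $x$ is an atom of $\sup_{s\le t}(X_s-b(s))$ for some rational $t>0$. There are only countably many such $x$.

Under (AC) there are none. Indeed, the supremum over $[\delta,t]$ is $X_\delta$ plus an independent variable, so it has no atoms, while the supremum over $[0,\delta]$ tends to $0<x$ as $\delta\downarrow0$.

Finally, let $X$ have unbounded variation and let $f$ be locally Lipschitz, monotone or not. Put $\gamma=\lim_{\varepsilon\downarrow0}\tau_{f-\varepsilon}$. Quasi-left-continuity gives $X_\gamma\ge f(\gamma)$ on $\{\gamma<\infty\}$. By Rogozin's theorem, $\limsup_{t\downarrow0}X_t/t=\infty$ a.s. [14, Theorem 47.1]. Applying this after $\gamma$ gives $\tau_f=\gamma$, which is (7.6). $\square$

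**PROOF OF THEOREM 4.1.** By Remark 3.4 and Vigon's theorem, on any finite time interval we may assume that $f$ is nondecreasing and $K$-Lipschitz for some $K>0$. Then $c\equiv D_H$, and (b) follows from Theorem 3.1(b).

For (a), it suffices to produce creeping by time $2$. First let $f(0)=\eta$ be small, and put $\ell_0=2\eta/D_H$. Since $D_L=0$, the event
$$F=\{\ell_0<L_\infty,\ L^{-1}_{\ell_0}<\min(1,\eta/K)\}$$
has probability tending to $1$ as $\eta\downarrow0$. On $F$ we have $Z_{\ell_0}>0$, so $\theta\le\ell_0$ and $\tau\le1$. If also $Z_\theta>0$, then $-\Delta H_\theta<Z_{\theta-}\le0$. By compensation and Lemma 7.2 with $J=[0,1]$,
$$\mathbb P(F,\ Z_\theta>0)\le\int\min(Ch,\ell_0)\,\Lambda(dr,dh)\longrightarrow0 .$$
In view of Remark 3.2, there is thus $\eta_0\in(0,1)$ such that every nondecreasing $K$-Lipschitz barrier of height at most $\eta_0$ is crept through by time $1$ with probability at least $1/2$.

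For a height $x>\eta_0$, put $\ell_1=(x-\eta_0/2)/D_H$. A driftless subordinator is arbitrarily small at a fixed time with positive probability. Hence the event
$$\{\ell_1<L_\infty,\ H_{\ell_1}-D_H\ell_1+(K+1)L^{-1}_{\ell_1}<\eta_0/4\}$$
has positive probability. On it, $\theta>\ell_1$, $L^{-1}_{\ell_1}<1$ and $-\eta_0<Z_{\ell_1}<0$. The strong Markov property at $L^{-1}_{\ell_1}$ completes the proof. $\square$

It remains to construct the counterexample. We add lattice walks on ever finer scales, and at each stage we bend the barrier so that the finest walk meets it exactly.

From now on, $\|\cdot\|$ is the supremum norm on $[0,1]$ and $B$ is a standard real Brownian motion. Let $W^m$ be a CPP with jumps $\pm1/m$, each at rate $m^2/2$. Then $W^m$ converges weakly to $B$, and $\mathbb E\|W^m\|\le2$ by Doob's inequality.

We say that a step path $w$ *lands* on a continuous function $h$ at time $T\in(0,1)$ if
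$$\sup_{t<T}(w_t-h(t))<0,\qquad w_T=h(T),\qquad h\text{ is constant near }T.$$

**LEMMA 7.3.** *Let $V$ be a CPP of rate $\lambda>0$, and let $h\in C^\infty[0,1]$. Let $A$ be the event that $V$ lands on $h$, and let $T$ be the landing time. For every $\eta>0$, there are $g\in C^\infty[0,1]$, $\sigma_0>0$ and infinitely many integers $m$ with the following property. If $W^m$ is independent of $V$ and $0<\sigma\le\sigma_0$, then on $A$, outside an event of probability at most $7\eta$, the path $V+\sigma W^m$ lands on $h+\sigma g$ at a time later than $T$.*

**PROOF.** *Step 1: a staircase.* Take $B$ independent of $V$. Choose $\delta>0$ so that on $A$, outside an event of probability at most $\eta$,
$$T+\delta<1,\qquad V=h=h(T)\text{ on }[T,T+\delta],\qquad\sup_{t<T}(V_t-h(t))<-\delta.\tag{7.7}$$
Choose an integer $M$ with $\mathbb P(\|B\|\ge M)\le\eta$. Since $T$ is a jump time of $V$, its law on $A$ is at most $\lambda$ times Lebesgue measure.

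Choose a Lipschitz function $\psi:[0,1]\to[-M,M]$ with two properties.

- It equals $M$ outside finitely many intervals of total length at most $\eta/\lambda$.
- It equals $-M$ on finitely many nondegenerate closed intervals, and every open subinterval of $[0,1]$ of length $\delta$ contains one of them.

For an integer $k$, put $t_j=j/k$ and $y_j=\lfloor k\psi(t_j)\rfloor/k$. Let $\psi_k=y_j$ on $[t_j,t_{j+1})$, and $\psi_k(1)=y_{k-1}$. Then $|y_j-y_{j-1}|\le C/k$, with $C$ independent of $k$.

Let $A'\subset A$ be the event that (7.7) holds, that $\|B\|<M$, and that $\psi_k=M$ on $[T-1/k,T+1/k]\subset[0,1)$. For large $k$ we have $\mathbb P(A\setminus A')\le4\eta$, and on $A'$ the time
$$S=\inf\{t\ge T:B_t\ge\psi_k(t)\}$$
satisfies $T+1/k\le S<T+\delta$.

*Step 2: the staircase is met on a flat part.* On $A'$, the equality $S=t_j$ forces $2\le j<k$ and
$$\max_{[t_{j-1},t_j]}B-B_{t_j}\le C/k,\qquad B_{t_j}\in[y_{j-1}-C/k,\ y_{j-1}].$$
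The first event depends only on the increments of $B$ after $t_{j-1}$. By the reflection principle, it has probability at most $C/\sqrt k$. Given these increments, the second event has probability at most $C/(k\sqrt{t_{j-1}})$. Hence
$$\mathbb P(A',\ S\text{ is a grid point})\le\sum_{j=2}^{k}\frac{C^2}{k\sqrt{j-1}}\le\frac{2C^2}{\sqrt k}.$$
Fix $k$ so large that this is at most $\eta$.

*Step 3: smoothing.* For $0<r<1/(2k)$, let $g^r\in C^\infty[0,1]$ agree with $\psi_k$ outside the intervals $(t_j-r,t_j+r)$, $0<j<k$, and be monotone on each of them. Call a càdlàg path $w$ *$r$-good* if $\|w\|<M$ and there are $T<u<u'<T+\delta$ such that $g^r$ is constant near $[u,u']$, with value in $k^{-1}\mathbb Z$, and
$$\sup_{[T,u]}(w-g^r)<0,\qquad w_{u'}>g^r(u').$$
For fixed $T$ and $r$, this is an open condition in the supremum norm.

Suppose that $A'$ occurs and that $S$ is not a grid point. By the strong Markov property, $B$ a.s. exceeds $\psi_k$ immediately after $S$. Also, a.s., $B_{t_j}<\min(y_{j-1},y_j)$ at every grid point in $[T,S)$, since $B_{t_j}$ has no atoms. So $B$ is $r$-good for all small $r$.

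We can therefore fix $r$, and put $g=g^r$, so that on $A$, outside an event of probability at most $6\eta$, (7.7) holds and $B$ is $r$-good.

*Step 4: return to the lattice.* By Skorokhod's representation, versions of $W^m$ converge uniformly to $B$ a.s., independently of $V$. So, for all large $m$, the last conclusion holds with $W^m$ in place of $B$ and $7\eta$ in place of $6\eta$.

Let such an $m$ be a multiple of $k$. An $r$-good path of $W^m$ cannot skip the value $g(u)\in m^{-1}\mathbb Z$. It first reaches this value after $u$ at a time $T'\le u'$, and $\sup_{[T,T')}(W^m-g)<0$.

Put $\sigma_0=\delta/(2M)$. For $\sigma\le\sigma_0$ we have $\|\sigma(W^m-g)\|\le\delta$. By (7.7), the difference $(V+\sigma W^m)-(h+\sigma g)$ has negative supremum on $[0,T)$, and it equals $\sigma(W^m-g)$ on $[T,T+\delta]$. Both $h$ and $g$ are constant near $T'$. So the landing occurs at $T'$. $\square$

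**PROOF OF THEOREM 4.2.** Let $h_0\equiv1$. Let $V^0$ be a symmetric CPP with jumps $\pm1$, whose rate is so high that it lands on $h_0$ with probability at least $1-\varepsilon/2$. We define inductively
$$V^n=V^{n-1}+\sigma_nW^{m_n},\qquad h_n=h_{n-1}+\sigma_ng_n,\qquad n\ge1,$$
with independent walks. Let $A_n$ be the event that $V^j$ lands on $h_j$ for each $j\le n$, at times $T_0<\dots<T_n$. On $A_n$ the gap
$$\rho_n=\inf_{t<T_n}\big(h_n(t)-V^n_t\big)$$
is positive. After stage $n$, choose $\gamma_n\in(0,1]$ with $\mathbb P(A_n,\ \rho_n\le\gamma_n)\le2^{-n}$.

At stage $n\ge1$, take $g_n$ from Lemma 7.3 with $7\eta=\varepsilon2^{-n-1}$. Next take an admissible $\sigma_n$ so small that
$$\sigma_n\big(2+\|g_n\|_{C^n}\big)\le\varepsilon\,4^{-n}\min_{j<n}\gamma_j.\tag{7.8}$$
Last, take an admissible $m_n\ge1/\sigma_n$. Then $A_\infty=\bigcap_nA_n$ has probability at least $1-\varepsilon$.

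By (7.8), $h_n$ converges in $C^\infty[0,1]$ to a function $f$ with the required bounds. We extend $f$ smoothly to $[0,\infty)$. The processes $V^n$ converge in $L^2$, uniformly on compact intervals, to a symmetric Lévy process $X$. Its characteristic exponent is the sum of those of the summands, so it has no Gaussian part and its jumps are bounded by $1$. It has unbounded variation because
$$\int|z|\,\Pi(dz)\ge\sum_{n\ge1}m_n\sigma_n=\infty .$$

Again by (7.8),
$$\mathbb E\|(X-f)-(V^n-h_n)\|\le4^{-n}\gamma_n .$$
By Markov's inequality and the Borel–Cantelli lemma, a.s. on $A_\infty$ and for all large $n$,
$$\|(X-f)-(V^n-h_n)\|\le2^{-n}\gamma_n<\rho_n .$$
Put $T_\infty=\lim_nT_n\le1$. It follows that $X<f$ on $[0,T_\infty)$ and that $X_{T_n}-f(T_n)\to0$. Thus $\tau_{f-\eta}\le T_\infty\le\tau_f$ for all small $\eta>0$. We proved (7.6) for unbounded variation and any locally Lipschitz $f$, so $\tau_f=T_\infty$.

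The times $T_n$ increase strictly, so $X_{\tau_f-}=f(\tau_f)$. Since $X_t$ has no atoms, a.s. no jump starts on the graph of $f$ (Remark 3.2), and a.s. $X_{1-}\ne f(1)$. Hence $X_{\tau_f}=f(\tau_f)$ and $\tau_f<1$ a.s. on $A_\infty$. $\square$
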